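\documentclass[a4paper,11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=30mm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\vp}{\varphi}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cK}{\mathcal{K}}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\Cov}{Cov}
\DeclareMathOperator{\diag}{diag}

\title[Relativistic stable processes in convex domains]{On log-concavity, the Brunn--Minkowski inequality and the spectral gap for relativistic stable processes in convex domains}
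\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We consider the operator $(m^2-\Delta)^{\alpha/2}-m^\alpha$, $0<\alpha<2$, with zero exterior condition in a bounded convex domain $D\subset\R^d$. We assume that $D$ is large on the scale $1/m$, in an explicit sense which allows corners and exponentially large eccentricity. No symmetry is assumed. We prove that the first eigenfunction is log-concave outside a thin boundary layer, that $\lambda_1$ is convex under Minkowski combinations, and that $\lambda_2-\lambda_1\ge c\,m^{\alpha-2}(\diam D)^{-2}$. The proof uses a hidden log-concavity in the logarithms of the jumps of the subordinator. The massless case is not covered.
\end{abstract}

\maketitle

\section{Introduction}

Let $d\ge1$, $\alpha\in(0,2)$, $m>0$ and let $D\subset\R^d$ be a bounded convex domain. We study the eigenvalue problem
\begin{eqnarray}
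\label{eig1}
\big((m^2-\Delta)^{\alpha/2}-m^\alpha\big)\vp_n(x)&=&\lambda_n\vp_n(x),\qquad x\in D,\\
\label{eig2}
\vp_n(x)&=&0,\qquad\qquad\quad x\in D^c.
\end{eqnarray}
For $\alpha=1$ it describes a relativistic particle of mass $m$ confined to $D$. Up to sign, the operator generates the relativistic $\alpha$-stable process killed at the first exit time $\tau_D$ from $D$. The eigenvalues $\lambda_n=\lambda_n(D)$ satisfy $0<\lambda_1<\lambda_2\le\ldots$. The functions $\vp_1$ and $x\mapsto P^x(\tau_D>t)$ are positive and continuous in $D$ (see e.g. \cite{KS}).

For the Laplacian in a convex domain, H. Brascamp and E. Lieb \cite{BL} proved that $\vp_1$ is log-concave and that $\lambda_1$ satisfies a Brunn--Minkowski inequality. Log-concavity leads to the gap estimate $\lambda_2-\lambda_1\ge c(\diam D)^{-2}$ \cite{SWYY}, whose sharp form is in \cite{AC}. The argument of \cite{BL} needs a log-concave transition density. The stable and relativistic stable densities are not log-concave.

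The corresponding questions for $(-\Delta)^{\alpha/2}$ were raised by R. Ba\~nuelos, T. Kulczycki and P. M\'endez-Hern\'andez \cite{BKM}. T. Kulczycki \cite{K} proved that $E^x(\tau_D)$ is concave for the planar Cauchy process, and asked about $p$-concavity of the first eigenfunction. His conjectures on $E^x(\tau_D)$ have now been proved by J. Li, S. Shi \cite{LS} and by Y. Liu, S. Shi, Y. Zhang \cite{LSZ}. The eigenvalue problem behaves differently. N. De Nitti, X. Fern\'andez-Real, F. Grube and H. Prasad \cite{DFGP} showed that $\vp_1$ is log-concave in balls, for a class of operators containing \eqref{eig1}. They also showed that for $m=0$ it is not log-concave in thin ellipsoids. For $m=0$ there are gap estimates in symmetric or thin planar convex domains \cite{BK}, \cite{DK}, \cite{C}, and an estimate which does not use convexity \cite{Kw}. We know of no published version of the three classical theorems for \eqref{eig1}--\eqref{eig2} in non-symmetric convex domains of arbitrary dimension.

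We prove such versions here. Put $\delta_D(x)=\dist(x,D^c)$ and $D_r=\{x:\delta_D(x)\ge r\}$.

\begin{definition}
Let $r>0$, $\kappa\ge1$, $L\ge2r$. A convex domain $D\subset\R^d$ is in the class $F(r,\kappa,L)$ if $\diam D\le L$, $D_r\neq\emptyset$ and $\dist(x,D_r)\le\kappa r$ for every $x\in D$.
\end{definition}

This is an interior cone condition at the scale $r$. Our assumption on the mass is
\begin{equation}
\label{H}
m\,r\ge600\,d\,\kappa\,\sqrt{\log(9L/r)}.
\end{equation}

\begin{theorem}
\label{thmlog}
Assume \eqref{H} and let $D\in F(r,\kappa,L)$. Then $\vp_1$ and the functions $x\mapsto P^x(\tau_D>t)$, $t>0$, are log-concave on $\{x:\delta_D(x)>r\}$.
\end{theorem}

\begin{theorem}
\label{thmBM}
Assume \eqref{H} and let $D^0,D^1\in F(r,\kappa,L)$. Then for $\theta\in[0,1]$
$$
\lambda_1\big((1-\theta)D^0+\theta D^1\big)\le(1-\theta)\lambda_1(D^0)+\theta\lambda_1(D^1).
$$
\end{theorem}

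\begin{theorem}
\label{thmgap}
Assume \eqref{H} and let $D\in F(r,\kappa,L)$. There is $c=c(d,\alpha,\kappa)>0$ such that
$$
\lambda_2-\lambda_1\ge\frac{c\,m^{\alpha-2}}{(\diam D)^2}.
$$
\end{theorem}

\begin{remark}
A convex domain with diameter $L$ and inradius $r_D$ is in $F(r,L/r_D,L)$ for every $r\le r_D$. So the theorems apply to any given bounded convex domains once $m$ is large, and the layer in Theorem \ref{thmlog} has width $O(m^{-1}\sqrt{\log m})$. If $D$ is a union of balls of radius $r$, one may take $\kappa=1$.
\end{remark}

\begin{remark}
For fixed $d$ and $\kappa$, condition \eqref{H} allows $L/r$ of order $\exp(c(mr)^2)$. The gap of such a domain may be smaller, relative to $\lambda_1$, than any power of $1/(mr)$. An expansion around the nonrelativistic limit does not detect it. The order in Theorem \ref{thmgap} cannot be improved: the symbol in \eqref{eig1} is at most $m^{\alpha-2}|\xi|^2$, so $\lambda_2\le c(d)m^{\alpha-2}(\diam D)^{-2}$ for a ball.
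\end{remark}

\begin{remark}
For $d\ge2$ Theorem \ref{thmlog} is false without a lower bound on $m$. Indeed, the operator in \eqref{eig1} differs from $(-\Delta)^{\alpha/2}$ by at most $m^\alpha$ in norm, so the counterexample of \cite{DFGP} persists for small $m$. We expect Theorem \ref{thmBM} to hold for all convex domains and all $m\ge0$, but we have not been able to prove this.
\end{remark}

Let us describe the method. The process is a subordinate Brownian motion. After the small jumps of the subordinator are discarded, the survival probability is an average, over the jumps $s_1,\ldots,s_N$, of
$$
W=P\big(x+B_{s_1+\ldots+s_k}\in D,\ k=1,\ldots,N\big).
$$
For fixed $s$ this is log-concave in $x$ and in $D$. To keep this property after averaging we treat $\sigma_k=\log s_k$ as further variables. Log-concavity of a Gaussian measure in the logarithms of the variances is the subject of the (B)-theorem of D. Cordero-Erausquin, M. Fradelizi and B. Maurey \cite{CFM}. Its use for Gaussian mixtures goes back to A. Eskenazis, P. Nayar and T. Tkocz \cite{ENT}. See also \cite{FP} for eigenvalues of the Laplacian and \cite{MNT} for recent extensions.

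The (B)-theorem requires symmetry, which we do not have. In Section 4 we follow the $L^2$ argument of \cite{CFM} and keep track of the error. It is governed by the mean velocity of the Brownian motion conditioned on the above event. The main step of the paper, Proposition \ref{drift}, bounds this velocity uniformly in the number and position of the observation times. If the velocity is at most $m$, the factor $e^{-m^2s/2}$ in the L\'evy density of the subordinator absorbs the error. Pr\'ekopa's theorem then gives Theorems \ref{thmlog} and \ref{thmBM}. The same convexity gives a Poincar\'e inequality for the conditioned subordinator. It reduces Theorem \ref{thmgap} to a mixing estimate for the conditioned Brownian motion.

Section 2 contains the tools and the discrete approximation. The velocity is estimated in Section 3 and the convexity in $\sigma$ is proved in Section 4. The theorems are proved in Sections 5 and 6. In Section 7 we discuss what remains open.

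\section{Preliminaries}

By $B_t$ we denote the standard Brownian motion in $\R^d$ starting from $0$. Its density is $p_t(x)=(2\pi t)^{-d/2}e^{-|x|^2/(2t)}$, and $P_tf=p_t*f$. The open ball is $B(x,r)$. Constants $c$ are positive and may change from line to line. We use the following known results.

\smallskip
(P) \emph{Marginals of log-concave functions are log-concave} \cite{P}.

\smallskip
(BL) \emph{If $e^{-V}$ is a probability density on an open convex set, $V\in C^2$ and $\nabla^2V>0$, then $\Var f\le E\langle(\nabla^2V)^{-1}\nabla f,\nabla f\rangle$ for square integrable $f\in C^1$} \cite{BL}. By approximation, a probability measure with a log-concave density with respect to the standard Gaussian measure satisfies
\begin{equation}
\label{poinc}
\Var f\le E|\nabla f|^2.
\end{equation}

\smallskip
(CFM) \emph{Let $e^{-V}$ be a probability density on $\R^n$ with $V$ smooth and $\nabla^2V\ge I$, and let $\mathcal L=\Delta-\nabla V\cdot\nabla$. Then $\mathcal L(C_c^\infty)$ is dense in the space of mean zero functions in $L^2(e^{-V})$} \cite{CFM}.

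\smallskip
(I) \emph{If $|P(Y\in E|X=x)-P(Y\in E|X=x')|\le\phi$ for all $x,x',E$, then $|\Cov(f(X),g(Y))|\le2\phi^{1/2}\|f(X)\|_2\|g(Y)\|_2$} \cite{I}.

\smallskip
For $D^0,D^1\in F(r,\kappa,L)$ put $D(\theta)=(1-\theta)D^0+\theta D^1$. We have
\begin{equation}
\label{core}
(1-\theta)D^0_r+\theta D^1_r\subset D(\theta)_r,
\end{equation}
and consequently $D(\theta)\in F(r,\kappa,L)$.

Put $\beta=\alpha/2$ and $\eta(s)=c_\alpha s^{-1-\beta}e^{-m^2s/2}$, where $c_\alpha=2^\beta\beta/\Gamma(1-\beta)$. Then
$$
\Psi(\xi):=(m^2+|\xi|^2)^\beta-m^\alpha=\int_0^\infty\big(1-e^{-s|\xi|^2/2}\big)\eta(s)\,ds.
$$
The operator $H$ in \eqref{eig1}--\eqref{eig2} is defined by the form $\int\Psi|\hat u|^2$ on those $u\in L^2(D)$, extended by zero, for which it is finite. Here the Fourier transform is unitary. By dilation and mollification $C_c^\infty(D)$ is a core of this form, so $e^{-tH}1_D(x)=P^x(\tau_D>t)$.

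For $\eps>0$ put $A_\eps=\int_\eps^\infty\eta(s)\,ds$, $J_\eps=\int_\eps^\infty p_s\,\eta(s)\,ds$ and
$$
Tf(x)=T_{\eps,D}f(x)=1_D(x)\int_DJ_\eps(x-y)f(y)\,dy.
$$
Note that $A_\eps\to\infty$ as $\eps\to0$. The operator $T$ is compact and positive definite on $L^2(D)$, and its kernel lies between two positive constants. Let $\rho_1>\rho_2\ge\ldots>0$ be its eigenvalues and $u_1,u_2,\ldots$ its orthonormal eigenfunctions. They are bounded, $\inf_Du_1>0$, and for $f\in L^2(D)$
\begin{equation}
\label{PF}
\rho_1^{-n}T^nf\to\langle f,u_1\rangle u_1\quad\text{uniformly on }D.
\end{equation}
Put $H_\eps=A_\eps-T$ and $\lambda_n^\eps=A_\eps-\rho_n$.

\begin{lemma}
\label{approx}
As $\eps\to0$ we have $\lambda_n^\eps\to\lambda_n$ for every $n$, and $(T/A_\eps)^{\lfloor tA_\eps\rfloor}\to e^{-tH}$ strongly for every $t>0$.
\end{lemma}

\begin{proof}
The form of $H_\eps$ is $\int\Psi_\eps|\hat u|^2$, where $\Psi_\eps(\xi)=\int_\eps^\infty(1-e^{-s|\xi|^2/2})\eta(s)\,ds$ increases to $\Psi$. By the min-max principle $\lambda_n^\eps$ increases to a limit $\ell_n\le\lambda_n$.

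Since $\Psi_\eps$ is increasing in $|\xi|$, we have $\int_{|\xi|>|\xi_0|}|\hat u_j|^2\le\lambda_n/\Psi_\eps(\xi_0)$ for $j\le n$. As $\Psi$ is unbounded and $D$ is bounded, $u_1,\ldots,u_n$ converge in $L^2$ along a sequence $\eps\to0$. The limits are orthonormal, and by Fatou's lemma $\int\Psi|\hat u|^2\le\ell_n\|u\|_2^2$ on their span. Hence $\lambda_n\le\ell_n$.

By the monotone convergence theorem for closed forms \cite{S}, $e^{-tH_\eps}\to e^{-tH}$ strongly. It remains to note that $T/A_\eps=1-H_\eps/A_\eps$ and that $(1-z)^{\lfloor tA\rfloor}-e^{-tAz}\to0$ uniformly in $z\in[0,1]$ as $A\to\infty$.
\end{proof}

\section{Estimates of the drift of the conditioned Brownian motion}

In this section we fix $D\in F(r,\kappa,L)$ and arbitrary numbers $s_1,\ldots,s_N>0$. We put $t_0=0$, $t_k=s_1+\ldots+s_k$ and
$$
M=13\,d\sqrt{\log(9L/r)},\qquad v=32\,\kappa M/r.
$$
Condition \eqref{H} implies
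\begin{equation}
\label{vm}
v^2\le m^2/2.
\end{equation}
For $x\in D$ let $Q^x$ be the law of $X_t=x+B_t$ conditioned on $X_{t_1},\ldots,X_{t_N}\in D$. Our aim is the following estimate.

\begin{proposition}
\label{drift}
For any $x\in D_r$ and $k=1,\ldots,N$ we have
$$
\big|E^{Q^x}(X_{t_k}-X_{t_{k-1}})\big|\le v\,s_k.
$$
\end{proposition}

For $t\ge0$ and $x\in\R^d$ put
$$
\psi_t(x)=P\big(x+B_{t_k-t}\in D\ \text{for all $k\ge1$ with }t_k\ge t\big).
$$
In particular $\psi_t=1$ for $t>t_N$. By (P) each $\psi_t$ is log-concave. By the Markov property, for $\tau>0$,
\begin{equation}
\label{markov}
E\big[\psi_{t+\tau}(x+B_\tau);\ x+B_u\in D\text{ for all }u\le\tau\big]\le\psi_t(x)\le P_\tau\psi_{t+\tau}(x).
\end{equation}

\begin{lemma}
\label{upper}
For $x\in D$, $t\ge0$, $\tau>0$ we have
$\psi_t(x)\le\sup_{z\in D}\psi_{t+\tau}(z)e^{-|z-x|^2/(2\tau)}$.
\end{lemma}

\begin{proof}
Put $\psi=\psi_{t+\tau}$ and let $S$ be the same supremum taken over $\R^d$. There is an affine function $\ell$ between the concave function $\log\psi(z)$ and the convex function $\log S+|z-x|^2/(2\tau)$. Hence
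$$
P_\tau\psi(x)\le P_\tau e^{\ell}(x)=\sup_ze^{\ell(z)-|z-x|^2/(2\tau)}\le S.
$$
If $\psi$ is constant or vanishes outside $D$, then $S$ is clearly the supremum over $D$. Otherwise $\psi=P_u\psi_{t_k}$ for some $u>0$ and $k\ge1$. Then $\psi$ is continuous, and replacing $z$ by its projection onto $\overline D$ decreases neither $\psi(z)$ nor $e^{-|z-x|^2/(2\tau)}$.
\end{proof}

The next lemma is a Harnack inequality which does not depend on the observation times.

\begin{lemma}
\label{harnack}
For $x_*\in D_r$, $x\in D$, $y\in B(x_*,r/2)$ and $t\ge0$ we have
$$
\psi_t(x)\le\exp\big(M(1+|x-x_*|/r)\big)\,\psi_t(y).
$$
\end{lemma}

\begin{proof}
By scaling we may assume that $r=1$. First we note that for $b\in\R^d$
\begin{equation}
\label{tube}
P\big(|B_u-ub/\tau|<1/4\text{ for all }u\le\tau\big)\ge\exp\Big(-\frac{|b|^2}{2\tau}-20d^2\tau\Big).
\end{equation}
The Cameron--Martin formula and Jensen's inequality reduce this to $b=0$. In that case it is enough to keep each coordinate in $(-a,a)$, $a=1/(4\sqrt d)$. For one coordinate this has probability at least $e^{-\pi^2\tau/(8a^2)}$.

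Put $\omega(\ell)=13\,d\,\ell\sqrt{\log(9L/\ell)}$. This function is concave on $(0,9L)$ and $\omega(\ell)\le M\ell$ for $\ell\ge1$. Fix $x_*$ and let
$$
\Gamma=\sup\big\{\log\psi_t(x)-\log\psi_t(y)-\omega(1+|x-x_*|)\big\},
$$
where $t\ge0$, $x\in D$, $y\in B(x_*,1/2)$. Since $\psi_t\le1$ and $\psi_t(y)\ge e^{-20d^2t_N}$, the number $\Gamma$ is finite. It suffices to show that $\Gamma\le\Gamma/2$.

Fix $t,x,y$ as above and put $\ell=1+|x-x_*|$, $q=\log(9L/(2\ell))$. Since $\ell\le3L/2$ we have $q\ge1$. Thus
$$
\omega'(2\ell)=13d\big(q^{1/2}-\tfrac12q^{-1/2}\big)\ge\tfrac{13}{2}\,d\,q^{1/2}.
$$
We choose $\tau=\ell/\omega'(2\ell)$.

Let $z\in D$, $\rho=1+|z-x_*|$ and $z'=(z+x_*)/2$. On the segment $[y,z']$ we have $\delta_D\ge1/2$, and $|z'-y|\le\rho/2$. For $|w|<1/4$, log-concavity and the definition of $\Gamma$ give
$$
\psi_{t+\tau}(z'+w)\ge\psi_{t+\tau}(z)^{1/2}\psi_{t+\tau}(x_*+2w)^{1/2}\ge\psi_{t+\tau}(z)\,e^{-(\Gamma+\omega(\rho))/2}.
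$$
By \eqref{markov} and \eqref{tube} we get
$$
\psi_t(y)\ge\psi_{t+\tau}(z)\exp\Big(-\frac{\Gamma+\omega(\rho)}2-\frac{\rho^2}{8\tau}-20d^2\tau\Big).
$$
We insert this into Lemma \ref{upper} and use $|z-x|\ge|\rho-\ell|$. This gives
$$
\log\frac{\psi_t(x)}{\psi_t(y)}\le\frac\Gamma2+20d^2\tau+\sup_{1\le\rho\le1+L}\Big\{\frac{\omega(\rho)}2+\frac{\rho^2}{8\tau}-\frac{(\rho-\ell)^2}{2\tau}\Big\}.
$$
By concavity $\omega(\rho)\le\omega(2\ell)+\ell(\rho-2\ell)/\tau$. So the expression in braces is at most $\omega(2\ell)/2-3(\rho-2\ell)^2/(8\tau)\le\omega(2\ell)/2$. Finally,
$$
20d^2\tau\le\frac{40\,d\ell}{13\sqrt q}\le\frac{13\,d\ell}{4\sqrt q}\le13\,d\ell\big(\sqrt{q+\log2}-\sqrt q\big)=\omega(\ell)-\frac{\omega(2\ell)}2.
$$
Hence $\log\psi_t(x)-\log\psi_t(y)-\omega(\ell)\le\Gamma/2$.
\end{proof}

For $0\le u<t$ and $z\in\R^d$ let $Q_{u,t}(z,\cdot)$ be the law of $z+B_{t-u}$ conditioned on $z+B_{t_k-u}\in D$ for all $t_k>u$. These are the transition kernels of the Markov process $Q^x$. They satisfy the Harnack inequality of F.-Y. Wang \cite{W}. We prove it by the coupling from \cite{ATW}.

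\begin{lemma}
\label{wang}
For $z,z'\in\R^d$ and any Borel set $E$ we have
$$
Q_{u,t}(z,E)\ge Q_{u,t}(z',E)^2\,e^{-|z-z'|^2/(t-u)}.
$$
\end{lemma}

\begin{proof}
By dominated convergence it is enough to prove this with every factor $1_D$ in the conditioning replaced by $P_\delta1_D$, $\delta>0$. Then $\log\psi_s$ is smooth and concave, with Hessian bounded below by $-N/\delta$. The weighted process solves $dX_s=\nabla\log\psi_s(X_s)\,ds+dB_s$.

Start $X$ at $z$ at time $u$. Let $Y$ start at $z'$ and solve the same equation with the same $B$, with an extra drift of length $|z-z'|/(t-u)$ directed towards $X$ until the two processes meet. By concavity of $\log\psi_s$ the distance $|X_s-Y_s|$ decreases at least at this speed, so $Y_t=X_t$. Let $R$ be the Girsanov density which removes the extra drift. We have $ER^2\le e^{|z-z'|^2/(t-u)}$ and $Q_{u,t}(z',E)=E[R;X_t\in E]$. The Cauchy--Schwarz inequality finishes the proof.
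\end{proof}

\begin{proof}[Proof of Proposition \ref{drift}]
Again let $r=1$. Put $t=t_{k-1}$, $\tau=\kappa/M$ and $\Omega=D_1+B(0,1/4)$.

\smallskip
\textbf{Step 1.} Estimate $Q^x(X_t\in\Omega)\ge e^{-6\kappa M}$.

This is trivial for $t=0$. Let $x_*\in D_1$, $0\le u<t$ and $t-u\le\tau$. Let $I$ be the infimum of $\psi_t$ over $B(x_*,1/2)$. By Lemmas \ref{upper} and \ref{harnack},
$$
\psi_u(x_*)\le I\sup_{\rho\ge0}e^{M(1+\rho)-\rho^2/(2\tau)}=I\,e^{M+M^2\tau/2}.
$$
Using \eqref{tube} with $b=0$ and $20d^2\le M^2/2$ we get
\begin{equation}
\label{stay}
Q_{u,t}(x_*,\Omega)\ge\frac{e^{-20d^2\tau}I}{\psi_u(x_*)}\ge e^{-M-M^2\tau}\ge e^{-2\kappa M}.
\end{equation}
If $t\le\tau$ we apply this with $u=0$ and $x_*=x$.

If $t>\tau$ put $u=t-\tau$. Given $X_{t_1},\ldots,X_{t_N}$, the path consists of Brownian bridges between points of $D$. Since $t$ is an observation time, $X_u$ is then Gaussian, with mean in $D$ and with variance at most $\tau$ in each coordinate. Hence
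$$
E^{Q^x}\dist(X_u,D_1)^2\le\kappa^2+d\tau\le2\kappa^2.
$$
By Lemma \ref{wang}, \eqref{stay} and Jensen's inequality,
$$
Q^x(X_t\in\Omega)\ge e^{-4\kappa M}E^{Q^x}e^{-\dist(X_u,D_1)^2/\tau}\ge e^{-6\kappa M}.
$$

\smallskip
\textbf{Step 2.} For $w\in\R^d$ put
$$
G(w)=P\big(x+B_{t_j}\in D\text{ for }j<k,\ \ x+B_{t_j}+w\in D\text{ for }j\ge k\big).
$$
The function $G$ is smooth, positive and log-concave. The shift by $w$ replaces the density of the $k$-th increment by $p_{s_k}(\cdot-w)$. Therefore
$$
\nabla\log G(0)=s_k^{-1}E^{Q^x}(X_{t_k}-X_{t_{k-1}}).
$$
The function $f=P_{s_k}\psi_{t_k}$ equals $\psi_t$ on $D$. By Lemma \ref{harnack} we have $f(y+w)\ge e^{-2M}f(y)$ for $y\in\Omega$, $|w|\le1/4$. For such $w$, Step 1 gives
$$
\frac{G(w)}{G(0)}=E^{Q^x}\frac{f(X_t+w)}{f(X_t)}\ge e^{-2M}Q^x(X_t\in\Omega)\ge e^{-8\kappa M}.
$$
By concavity $w\cdot\nabla\log G(0)\ge-8\kappa M$ for all $|w|\le1/4$. Hence $|\nabla\log G(0)|\le32\kappa M$.
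\end{proof}

\section{Convexity in the logarithms of the time steps}

For $\sigma\in\R^N$ we write $s_k=e^{\sigma_k}$. For $z=(z_1,\ldots,z_N)\in(\R^d)^N$ we write $g_k=z_k/\sqrt{s_k}$.

\begin{lemma}
\label{B}
Let $U(\theta,z)$ be a smooth convex function on $\R\times\R^{dN}$, bounded from below, with derivatives of polynomial growth. Put
$$
\Phi(\theta,\sigma)=-\log\int e^{-U(\theta,z)}\prod_{k=1}^Np_{s_k}(z_k)\,dz,
$$
and let $E$ be the expectation for the normalized integrand. Then the second derivative of $\Phi$ in any direction $(b,a)\in\R\times\R^N$ satisfies
$$
\Phi''\ge-\frac12\sum_{k=1}^Na_k^2\,|Eg_k|^2.
$$
\end{lemma}

\begin{proof}
Put $Ag=(a_1g_1,\ldots,a_Ng_N)$ and $f=bU_\theta-\frac12\sum a_k|g_k|^2$. Differentiation gives
\begin{equation}
\label{second}
\Phi''=E\big[b^2U_{\theta\theta}+\tfrac12|Ag|^2\big]-\Var f.
\end{equation}
Now we fix $(\theta,\sigma)$ and use $g$ as the variable. Its density is proportional to $e^{-U-|g|^2/2}$. Let $\mathcal L$ be the corresponding operator from (CFM). Writing $\xi=\nabla u$, we have
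$$
\Var f=\sup_{u\in C_c^\infty}\big\{2E\langle\nabla f,\xi\rangle-E(\mathcal Lu)^2\big\},\qquad\nabla f=b\nabla U_\theta-Ag.
$$
Bochner's formula, and \eqref{poinc} applied to each coordinate of $\xi$, give
$$
E(\mathcal Lu)^2=E\big[\langle\nabla^2U\xi,\xi\rangle+|\xi|^2+\|\nabla^2u\|_{HS}^2\big]\ge E\langle\nabla^2U\xi,\xi\rangle+2E|\xi-E\xi|^2+|E\xi|^2.
$$
By joint convexity of $U$,
$$
2b\langle\nabla U_\theta,\xi\rangle-\langle\nabla^2U\xi,\xi\rangle\le b^2U_{\theta\theta}.
$$
Treating the means and the centred parts separately, we also get
$$
-2E\langle Ag,\xi\rangle-2E|\xi-E\xi|^2-|E\xi|^2\le\tfrac12E|Ag-EAg|^2+|EAg|^2=\tfrac12E|Ag|^2+\tfrac12|EAg|^2.
$$
Hence $\Var f\le E[b^2U_{\theta\theta}+\frac12|Ag|^2]+\frac12|EAg|^2$, and the lemma follows from \eqref{second}.
\end{proof}

Let $D^0,D^1\in F(r,\kappa,L)$, $x^0\in D^0_r$, $x^1\in D^1_r$ and $x(\theta)=(1-\theta)x^0+\theta x^1$. Put
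$$
W(\theta,\sigma)=P\big(x(\theta)+B_{t_k}\in D(\theta),\ k=1,\ldots,N\big).
$$

\begin{proposition}
\label{convex}
The function $-\log W(\theta,\sigma)+\frac{v^2}2\sum_{k}e^{\sigma_k}$ is convex on $[0,1]\times\R^N$.
\end{proposition}

\begin{proof}
We have $W=\int1_{\cK}(\theta,z)\prod p_{s_k}(z_k)\,dz$, where
$$
\cK=\{(\theta,z):\ \theta\in[0,1],\ x(\theta)+z_1+\ldots+z_k\in D(\theta)\text{ for }k=1,\ldots,N\}
$$
is bounded and convex. Let $e^{-U_\delta}$ be the convolution of $1_{\cK}$ with the Gaussian density of variance $\delta$ in $\R^{1+dN}$. Lemma \ref{B} applies to $U_\delta$.

Let $\theta_n\to\theta\in(0,1)$ and $\delta_n\to0$. Then $e^{-U_{\delta_n}(\theta_n,z)}\to1_{\cK}(\theta,z)$ for every $z$ outside the boundary of the $\theta$-section of $\cK$. By dominated convergence, the function $\Phi$ and the means $Eg_k$ from Lemma \ref{B} converge locally uniformly on $(0,1)\times\R^N$. Their limits are $-\log W$ and $s_k^{-1/2}E^{Q^{x(\theta)}}(X_{t_k}-X_{t_{k-1}})$, where the conditioning refers to $D(\theta)$.

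By \eqref{core} and Proposition \ref{drift} we get $|Eg_k|^2\le v^2s_k+o(1)$. So the Hessian of $\Phi+\frac{v^2}2\sum e^{\sigma_k}$ is at least $-o(1)$, locally uniformly, and the limit is convex. The values $\theta=0,1$ are included by continuity of $W$.
\end{proof}

\section{Log-concavity and the Brunn--Minkowski inequality}

We keep the notation of Section 4 and put
\begin{equation}
\label{cU}
\cU(\theta,\sigma)=-\log W(\theta,\sigma)+\sum_{k=1}^N\Big(\beta\sigma_k+\frac{m^2}2e^{\sigma_k}\Big).
\end{equation}
By Proposition \ref{convex} and \eqref{vm} this function is convex. By the definition of $T$,
$$
\big(T_{\eps,D(\theta)}^N1_{D(\theta)}\big)(x(\theta))=c_\alpha^N\int_{(\log\eps,\infty)^N}e^{-\cU(\theta,\sigma)}\,d\sigma.
$$
So (P) shows that
\begin{equation}
\label{key}
\theta\mapsto\big(T_{\eps,D(\theta)}^N1_{D(\theta)}\big)(x(\theta))\quad\text{is log-concave on }[0,1].
\end{equation}

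\begin{proof}[Proof of Theorem \ref{thmlog}]
Take $D^0=D^1=D$. By \eqref{key}, $T^N1_D$ is log-concave on $D_r$ for all $N$ and $\eps$. On an open convex set, a continuous $L^2$ limit of log-concave functions is log-concave. Indeed, along a subsequence the midpoint inequality passes to the limit for almost every pair of points. So Lemma \ref{approx} gives the assertion for $P^x(\tau_D>t)$. The assertion for $\vp_1$ follows, because $e^{\lambda_1t}e^{-tH}1_D$ converges in $L^2$ to a positive multiple of $\vp_1$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmBM}]
We take $N$-th roots in \eqref{key} and use \eqref{PF}. It follows that the top eigenvalue $\rho_1$ of $T_{\eps,D(\theta)}$ is log-concave in $\theta$. In other words,
$$
\theta\mapsto-A_\eps\log\big(1-\lambda_1^\eps(D(\theta))/A_\eps\big)
$$
is convex. By Lemma \ref{approx} it converges pointwise to $\lambda_1(D(\theta))$ as $\eps\to0$.
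\end{proof}

\section{The spectral gap}

We may take $L=\diam D$, since this preserves \eqref{H}. Fix $x\in D_r$, $\eps<m^{-2}$ and $N$. In this section $(s_1,\ldots,s_N,Y_1,\ldots,Y_N)\in(\eps,\infty)^N\times D^N$ is a random vector with density proportional to
$$
\prod_{k=1}^N\eta(s_k)\,p_{s_k}(Y_k-Y_{k-1}),\qquad Y_0=x.
$$
Given $s$, the sequence $(Y_k)$ has the law of $(X_{t_k})$ under $Q^x$. The density of $\sigma$ is proportional to $e^{-\cU(\sigma)}$, where $\cU$ is given by \eqref{cU} with $D^0=D^1=D$ and $x^0=x^1=x$.

First we show that conditioning on the subordinator decreases variances by at most a constant factor.

\begin{lemma}
\label{variance}
For every bounded function $Z$ of $(Y_1,\ldots,Y_N)$ we have
$$
\Var Z\le(1+4d/\beta^2)\,E\Var(Z|s).
$$
\end{lemma}

\begin{proof}
Put $g_k=(Y_k-Y_{k-1})/\sqrt{s_k}$ and write $\partial_k=\partial/\partial\sigma_k$. Given $s$, the vector $g$ is a standard Gaussian vector conditioned on a convex set. By \eqref{poinc} and Proposition \ref{drift},
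\begin{equation}
\label{gk}
E(|g_k|^2|s)\le d+v^2s_k.
\end{equation}
Using this, Proposition \ref{convex} and \eqref{vm} we get
$$
\partial_k\cU=\beta+\tfrac12\big(m^2s_k+d-E(|g_k|^2|s)\big)\ge\beta,\qquad\nabla^2\cU\ge\diag(m^2s_k/4).
$$

The second bound degenerates for small $s_k$. We use the first one through a change of variables, as in the Poincar\'e inequalities on the orthant in \cite{KM}. Put $\gamma=\beta/2$ and $y_k=e^{-\gamma\sigma_k}$. The density of $y$ on the cube $(0,\eps^{-\gamma})^N$ is proportional to $e^{-V}$, where $V=\cU+\sum\log y_k$. We have
$$
\gamma^2y_jy_k\frac{\partial^2V}{\partial y_j\partial y_k}=\partial_j\partial_k\cU+\delta_{jk}(\gamma\,\partial_k\cU-\gamma^2).
$$
This matrix is at least $\diag((\beta^2+m^2s_k)/4)$. By (BL) the function $\overline Z=E(Z|s)$ satisfies
\begin{equation}
\label{Zbar}
\Var\overline Z\le4E\sum_k\frac{(\partial_k\overline Z)^2}{\beta^2+m^2s_k}\le\frac{4d}{\beta^2}\,E\sum_k\frac{(\partial_k\overline Z)^2}{d+m^2s_k}.
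\end{equation}

Next, $\partial_k\overline Z=\Cov(Z,|g_k|^2/2\,|s)$. For $a\in\R^N$ the Cauchy--Schwarz inequality, \eqref{poinc} and \eqref{gk} give
$$
\Big(\sum_ka_k\partial_k\overline Z\Big)^2\le\Var(Z|s)\sum_ka_k^2(d+m^2s_k).
$$
So the last sum in \eqref{Zbar} is at most $\Var(Z|s)$. Since $\Var Z=\Var\overline Z+E\Var(Z|s)$, the lemma follows.
\end{proof}

Next we show that the conditioning does not slow down the subordinator. Let $\mathcal F_i$ be the $\sigma$-field generated by $s_k,Y_k$, $k\le i$.

\begin{lemma}
\label{clock}
There is $c_1=c_1(d,\alpha,\kappa)$ such that for $0\le i<N$
$$
P(s_{i+1}\ge m^{-2}\,|\,\mathcal F_i)\ge\pi_\eps:=c_1m^\alpha/A_\eps.
$$
\end{lemma}

\begin{proof}
Put $f=T^{N-i-1}1_D$ and $y=Y_i$. The conditional density of $s_{i+1}$ is $\eta(s)P_sf(y)/Tf(y)$. Since $T1_D\le A_\eps1_D$, we have $Tf\le A_\eps f$. The integral of $\eta$ over $[m^{-2},2m^{-2}]$ equals $c(\alpha)m^\alpha$. So it is enough to show that $P_sf(y)\ge c(d,\kappa)f(y)$ for $s$ in this interval.

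On $D$ the function $f$ is a positive mixture of functions $\psi_0$ from Section 3. Choose $x_*\in D_r$ with $|y-x_*|\le\kappa r$ and put $\zeta=1/(m\kappa r)<1$. For $y'\in B(x_*,r/2)$, log-concavity, Lemma \ref{harnack} and \eqref{H} give
$$
\psi_0((1-\zeta)y+\zeta y')\ge e^{-2\zeta\kappa M}\psi_0(y)\ge e^{-1}\psi_0(y).
$$
Thus $f\ge f(y)/e$ on a ball of radius $1/(2\kappa m)$ whose centre is within $1/m$ of $y$. This gives the required bound.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmgap}]
Put $h=u_2/u_1$. This is a bounded function on $D$.

\smallskip
\textbf{Step 1.} Decay of conditional covariances.

Suppose that $t_k-t_j\ge2L^2$. By Lemma \ref{wang}, for $z,z'\in D$ and any $E$,
$$
Q_{t_j,t_k}(z',E)-Q_{t_j,t_k}(z,E)\le\max_{a\ge0}\,(a-e^{-1/2}a^2)<1/2.
$$
Put $n_0=\lceil2m^2L^2\rceil\le3m^2L^2$. For arbitrary $j\le k$ let $n_{jk}$ be the number of $i\in(j,k]$ with $s_i\ge m^{-2}$. The interval $[t_j,t_k]$ contains $\lfloor n_{jk}/n_0\rfloor$ consecutive blocks of steps, each of duration at least $2L^2$. Total variation contraction coefficients are submultiplicative. So, given $s$, the pair $(Y_j,Y_k)$ satisfies the assumption of (I) with $\phi=2\cdot2^{-n_{jk}/n_0}$.

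By Lemma \ref{clock} and the inequality $1-2^{-1/n_0}\ge1/(2n_0)$,
$$
E(2^{-n_{jk}/n_0}|\mathcal F_j)\le\exp\big(-\pi_\eps(k-j)/(2n_0)\big).
$$
Using (I) and the Cauchy--Schwarz inequality we obtain
\begin{align*}
E\big|\Cov(h(Y_j),h(Y_k)|s)\big|&\le3\,\big(E[2^{-n_{jk}/n_0}h(Y_j)^2]\big)^{1/2}\|h(Y_k)\|_2\\
&\le3\,e^{-\pi_\eps(k-j)/(4n_0)}\|h(Y_j)\|_2\|h(Y_k)\|_2.
\end{align*}

\smallskip
\textbf{Step 2.} Let $N=2n+l$ and $Z=\sum_{k=n+1}^{n+l}h(Y_k)$. By Lemma \ref{variance} and Step 1,
\begin{equation}
\label{VarZ}
\Var Z\le c(d,\alpha)\,\frac{l\,n_0}{\pi_\eps}\max_{n<k\le n+l}Eh(Y_k)^2.
\end{equation}
The density of $(Y_{n+1},\ldots,Y_{n+l})$ at $(y_1,\ldots,y_l)$ is proportional to
$$
\big(T^nJ_\eps(\cdot-x)\big)(y_1)\,\prod_{i=1}^{l-1}J_\eps(y_{i+1}-y_i)\;\big(T^n1_D\big)(y_l).
$$
Let $n\to\infty$. By \eqref{PF} this law converges in total variation to that of the stationary Markov chain with invariant density $u_1^2$ and transition density $J_\eps(y'-y)u_1(y')/(\rho_1u_1(y))$. For this chain $h$ has mean $0$ and variance $1$, and it is an eigenfunction with eigenvalue $\rho_2/\rho_1$. Hence \eqref{VarZ} gives
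$$
\sum_{j,k=1}^l(\rho_2/\rho_1)^{|j-k|}\le c(d,\alpha)\,l\,n_0/\pi_\eps.
$$
We divide by $l$ and let $l\to\infty$. We get
$$
\frac{2A_\eps-\lambda_1^\eps-\lambda_2^\eps}{\lambda_2^\eps-\lambda_1^\eps}=\frac{\rho_1+\rho_2}{\rho_1-\rho_2}\le c(d,\alpha,\kappa)\,m^{2-\alpha}L^2A_\eps.
$$
It remains to divide by $A_\eps$, let $\eps\to0$ and use Lemma \ref{approx}.
\end{proof}

\section{Extensions and conjectures}

The proof of Theorem \ref{thmBM} uses only two properties of the L\'evy density $\eta$. It has infinite mass, and the function $\sigma\mapsto-\log\eta(e^\sigma)-m^2e^\sigma/2$ is convex. So under \eqref{H} the theorem holds for every subordinate Brownian motion whose subordinator has no drift and a positive L\'evy density with these properties. An example is the operator $\log(1-\Delta/m^2)$, for which $\eta(s)=s^{-1}e^{-m^2s/2}$.

For $m=0$ the function $\log\eta(e^\sigma)$ is linear, and nothing absorbs the error in Lemma \ref{B}. This is why our proof does not reach the fractional Laplacian in general convex domains. The counterexample to log-concavity in \cite{DFGP} comes from a region where $\vp_1$ is very small, and it gives no reason to doubt the following statement.

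\begin{conjecture}
The inequality of Theorem \ref{thmBM} holds for all $m\ge0$ and all bounded convex domains $D^0,D^1\subset\R^d$.
\end{conjecture}

The logarithm in \eqref{H} comes from Lemma \ref{harnack}, where each dyadic scale between $r$ and $L$ adds the same amount to $M^2$. We do not expect it to be necessary.

\begin{conjecture}
Theorems \ref{thmlog} and \ref{thmgap} hold with \eqref{H} replaced by $mr\ge C(d,\kappa)$.
\end{conjecture}

\noindent\textbf{Open problem.} Under \eqref{H}, is $\vp_1$ log-concave in the whole of $D$, including the layer $\{\delta_D\le r\}$?

\end{document}
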